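\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\IG}{I_{\mathrm{GUE}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Large deviations of partial transposes]
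{On large deviations of partial transposes\\ of unitarily invariant random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a large deviation principle, with an explicit rate function, for the extreme eigenvalues of partial transposes of Wishart matrices and of unitarily invariant random matrices with prescribed spectrum. The rate function equals that of the GUE up to a critical point. Beyond it, deviations are produced by vectors of bounded Schmidt rank and depend on the higher free cumulants, which are absent from the limit distribution. We characterize the ensembles for which this transition occurs, and we find the exact exponential rate at which random states fail to have a positive partial transpose.
\end{abstract}

\maketitle

\section{Introduction}

Let $N=bd$ and identify the $N\times N$ matrices with $M_b(\C)\otimes M_d(\C)$. The partial transpose is the linear map given by $(X\otimes Y)^\Gamma=X\otimes Y^{\mathrm T}$. A state $\rho$ is called PPT if $\rho^\Gamma\geq0$, and a state which is not PPT is entangled \cite{peres}. The outcome of this test depends only on the smallest eigenvalue of $\rho^\Gamma$.

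The typical behavior of partial transposes, as $b,d\to\infty$, is Gaussian. Aubrun \cite{aubrun} obtained a shifted semicircular law for Wishart matrices; see \cite{anv,bn} for related limit laws and \cite{yz} for strong convergence. Mingo and Popa \cite{mp} proved that, for unitarily invariant ensembles with the bounded cumulants property, the partial transpose retains only the first two free cumulants in the limit. Much less is known about atypical behavior. It is shown in \cite{aubrun} that a normalized Wishart matrix with shape parameter $c>4$ fails to be PPT with exponentially small probability, but the exponent is not determined there. (A different question, namely the effect on $\rho^\Gamma$ of conditioning the spectrum of $\rho$, is studied in \cite{bhosale}.)

Here we determine these exponents, and we find exactly how far the Gaussian behavior of the extreme eigenvalues extends. Let $A$ be an affine image of a Wishart matrix, or a Haar conjugate of a deterministic Hermitian matrix without outliers, normalized to have limiting mean $0$ and variance $1$. Let $J$ be the limit of $N^{-1}\log\E e^{NtA_{11}}$. Near zero, $J(t)=\sum_n\kappa_nt^n/n$, where $\kappa_n$ are the limiting free cumulants of $A$. The main result, Theorem \ref{thm:ldp}, states that the largest eigenvalue of $A^\Gamma$ satisfies a large deviation principle with speed $N$ and rate function
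\begin{equation}\label{eq:I}
I(x)=\inf_{0\leq y\leq x}\Big\{\Lambda(y)+\int_y^x\Big(u-\frac1{x-u}\Big)_+du\Big\},\qquad x\geq2,
\end{equation}
where
\begin{equation}\label{eq:Lambda}
\Lambda(y)=\inf_s\,\sup_{t\geq0}\Big\{ty-\sum_iJ(ts_i^2)-\sum_{i<j}\big(J(ts_is_j)+J(-ts_is_j)\big)\Big\}
\end{equation}
and $s$ runs over the finite sequences of nonnegative numbers with $\sum s_i^2=1$. No relation between the growth of $b$ and of $d$ is needed. The smallest eigenvalue is covered by passing to $-A$.

The choice $y=0$ in \eqref{eq:I} gives $\IG(x)=\int_2^x\sqrt{u^2-4}\,du$, the rate function for the largest eigenvalue of the GUE (see \cite[Section 2.6]{agz}). Theorem \ref{thm:transition} shows that $I=\IG$ up to a critical point $x_c>2$, and that $I<\IG$ afterwards. It also gives a necessary and sufficient condition for $x_c$ to be finite, which holds for instance if $\kappa_3>0$ or $\kappa_4>0$. The application to random states is Corollary \ref{cor:ppt}. In Aubrun's model it reads
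\[
\PP(\rho\text{ is not PPT})=\exp\Big[-N\Big(\frac{\sqrt{c(c-4)}}2-2\log\frac{\sqrt c+\sqrt{c-4}}2+o(1)\Big)\Big],\qquad c>4.
\]

The proof uses tilting by spherical integrals, a method due to Guionnet and Husson \cite{gh-rad}. A localization transition for Wigner matrices with sub-Gaussian entries was found by Augeri, Guionnet and Husson \cite{agh} and by Cook, Ducatez and Guionnet \cite{cdg}. We borrow from these papers the idea of splitting a vector, at a well-chosen scale, into a localized and a delocalized part. Their arguments rely on the independence of the entries. In our setting the entries are dependent, and the coordinates of a vector are replaced by its Schmidt coefficients. Independence is replaced by Lemma \ref{lemma:laplace}, according to which $A$ has a Gaussian Laplace transform in directions of small operator norm, even in the presence of a finite rank tilt.

The rest of the paper consists of three sections. Section 2 recalls the facts we need about Schmidt coefficients, spherical integrals and concentration. Section 3 contains four auxiliary lemmata. Section 4 states and proves the main results.

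\section{Preliminaries}

Throughout, $N=b_Nd_N$ runs along a sequence for which $\min(b_N,d_N)\to\infty$, and the index $N$ is usually omitted. We write $\Tr$ for the trace, $\tr=N^{-1}\Tr$, and $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms. The map $\Gamma$ preserves the trace and the Hilbert--Schmidt inner product.

\subsection{Schmidt coefficients}
Every $v\in\C^b\otimes\C^d$ can be written as $v=\sum_is_i\,a_i\otimes a_i'$ with orthonormal families $(a_i)$, $(a_i')$ and with $s_1\geq s_2\geq\dots\geq0$. The numbers $s_i=s_i(v)$ are its Schmidt coefficients, and the number of nonzero ones is its Schmidt rank. Put $W_v=(vv^*)^\Gamma$, so that
\[
\la v,A^\Gamma v\ra=\Tr(AW_v).
\]
The matrix $W_v$ sends $a_j\otimes\overline{a_i'}$ to $s_is_j\,a_i\otimes\overline{a_j'}$ and vanishes on the orthogonal complement of these vectors. Its nonzero eigenvalues are therefore among the numbers $s_i^2$ and $\pm s_is_j$, $i<j$ (compare \cite{hildebrand}). The same computation gives
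\begin{equation}\label{eq:rankone}
\|(vw^*)^\Gamma\|=s_1(v)s_1(w).
\end{equation}

Let $\Sp$ be the unit sphere of $\C^N$, with uniform probability measure $de$, and let $\Sp_r\subset\Sp$ consist of the vectors of Schmidt rank at most $r$. Each of them is a sum of $r$ products of vectors from the unit balls of $\C^b$ and $\C^d$. Hence, for fixed $r$ and $\eta>0$,
\begin{equation}\label{eq:net}
\Sp_r\text{ contains an $\eta$-net of cardinality }e^{O(b+d)}=e^{o(N)}.
\end{equation}

\subsection{Review of spherical integrals}
Let $\mu$ be a compactly supported probability measure on $\R$, let $\mu_-\leq\mu_+$ be the extreme points of its support, and let $G_\mu(z)=\int(z-u)^{-1}d\mu(u)$. For $t>0$ and $x\geq\mu_+$, put $v=x$ if $t\geq G_\mu(x)$, and otherwise let $v>x$ solve $G_\mu(v)=t$. Define
\[
\cJ_\mu(t,x)=tv-1-\log|t|-\int\log|v-u|\,d\mu(u).
\]
For $t<0$ and $x\leq\mu_-$ the definition is obtained by reflection, and $\cJ_\mu(0,x)=0$. Then $\partial_t\cJ_\mu=v-1/t$. The next result is due to Guionnet and Ma\"{\i}da \cite{gm} in rank one and to Guionnet and Husson \cite{gh-k} in general.

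\begin{theorem}\label{thm:gh}
Let $D_N$ be Hermitian matrices of bounded norm whose empirical spectral measures converge to $\mu$, and let $U$ be a Haar unitary. Let $T$ be Hermitian, with fixed nonzero eigenvalues $t_1\geq\dots\geq t_k>0>t_{-l}\geq\dots\geq t_{-1}$. Suppose that the $i$-th largest eigenvalue of $D_N$ converges to $x_i$ for $i\leq k$, and that the $i$-th smallest converges to $x_{-i}$ for $i\leq l$. Then
\[
\frac1N\log\E\exp\big(N\Tr(UD_NU^*T)\big)\longrightarrow\sum_i\cJ_\mu(t_i,x_i).
\]
\end{theorem}

We shall use two cases. If the extreme eigenvalues of $D_N$ converge to $\mu_\pm$, the limit is $\Tr J_\mu(T)$, where $J_\mu(t)=\cJ_\mu(t,\mu_\pm)$ for $\pm t\geq0$. The function $J_\mu$ is convex and $C^1$ on $\R$, and near zero $J_\mu'$ is the $R$-transform of $\mu$.

The second case is that of the standard semicircular law $\sigma$. For $x\geq2$ put $g=g(x)=G_\sigma(x)\in(0,1]$, so that $x=g+1/g$. Since $\int\log(x-u)\,d\sigma(u)=g^2/2-\log g$, the function $\cJ=\cJ_\sigma$ is given by
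\begin{equation}\label{eq:Jsigma}
\cJ(\theta,x)=\begin{cases}\theta^2/2,&0\leq\theta\leq g,\\
\theta x-1-\log\theta-g^2/2+\log g,&\theta\geq g.\end{cases}
\end{equation}
We set $\cJ(\theta,x)=\cJ(\theta,2)$ for $x<2$. Both $\cJ$ and $\partial_\theta\cJ$ are continuous and nondecreasing in each variable.

\subsection{Concentration and the limit distribution}
If $f$ is a real function on the unitary group which is $\ell$-Lipschitz for $\|\cdot\|_2$, then by \cite[Corollary 17]{mm},
\begin{equation}\label{eq:conc}
\PP\big(|f(U)-\E f(U)|\geq\eps\big)\leq2\exp\big(-N\eps^2/(12\ell^2)\big).
\end{equation}
We shall also use the following case of \cite[Theorem 4.3]{mp}. Let $A$ be a Haar conjugate of a bounded deterministic Hermitian matrix, or an affine image of a Wishart matrix with convergent shape parameter. If $\E\tr A\to0$ and $\E\tr A^2\to1$, then
\begin{equation}\label{eq:mp}
\E\tr\big((A^\Gamma)^k\big)\longrightarrow\int u^k\,d\sigma(u)\qquad\text{for all }k\geq1.
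\end{equation}

\section{Auxiliary lemmata}

For $e\in\Sp$ let $q_r(e)=\sum_{i\leq r}s_i(e)^2=\max_{\psi\in\Sp_r}|\la\psi,e\ra|^2$.

\begin{lemma}\label{lemma:sphere}
\begin{enumerate}
\item[$(i)$] For fixed $r$ and every continuous $f:[0,1]\to\R$,
\[
\limsup_N\frac1N\log\int_\Sp e^{Nf(q_r(e))}de\leq\max_{0\leq q<1}\big\{f(q)+\log(1-q)\big\}.
\]
\item[$(ii)$] Let $\psi=\psi_N\in\Sp$ and $q\in[0,1)$, and write $u(e)=|\la\psi,e\ra|^2$. There are sets $\mathcal E_N\subset\Sp$ of measure $(1-q)^Ne^{o(N)}$ such that $u(e)\to q$ and $\|W_e-u(e)W_\psi\|\to0$, uniformly in $e\in\mathcal E_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed unit vector $\psi$, the set $\{|\la\psi,e\ra|^2\geq q\}$ has measure $(1-q)^{N-1}$. By \eqref{eq:net}, the set $\{q_r\geq q\}$ has measure at most $e^{o(N)}(1-(\sqrt q-\eta)_+^2)^{N-1}$, for each $\eta>0$. Dividing $[0,1]$ into short intervals gives $(i)$.

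For $(ii)$, write $e=\la\psi,e\ra\psi+\sqrt{1-u(e)}\,w$. The vector $w$ is uniform on the unit sphere of $\psi^\perp$ and independent of $u(e)$. The same net argument shows that $s_1(w)\leq\delta_N$ with probability tending to one, for some $\delta_N\to0$. Let $\mathcal E_N$ be the set where $q\leq u(e)\leq q+1/N$ and $s_1(w)\leq\delta_N$. It has the required measure, and on it $\|W_e-u(e)W_\psi\|\leq3\delta_N$ by \eqref{eq:rankone}.
\end{proof}

For $\theta>0$, $y\geq0$ and $x\geq2$, define
\begin{align}
Z(\theta,y)&=\max_{0\leq q<1}\Big\{\log(1-q)+\theta qy+\frac{\theta^2}2(1-q^2)\Big\},\label{eq:Z}\\
\cI(x,y)&=\int_{\min(x,y)}^x\Big(u-\frac1{x-u}\Big)_+du.\label{eq:cI}
\end{align}
The integrand in \eqref{eq:cI} is positive exactly on $(g,1/g)$. Thus $\cI(x,y)=0$ for $y\geq1/g$, and
\[
\cI(x,y)=\frac1{2g^2}-\frac{g^2}2+2\log g=\IG(x)\qquad\text{for }y\leq g.
\]
The function $\cI$ is nondecreasing in $x$, nonincreasing in $y$, and uniformly continuous when $x$ is bounded.

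\begin{lemma}\label{lemma:calculus}
If $x>2$ and $0\leq y<1/g(x)$, there is $\theta>g(x)$ such that
\[
\cJ(\theta,x)-Z(\theta,y)=\cI(x,y)\qquad\text{and}\qquad\partial_\theta Z(\theta,y)=x-\frac1\theta.
\]
\end{lemma}

\begin{proof}
The expression in \eqref{eq:Z} is strictly concave in $q$. It has a unique maximizer $q$, so $Z$ is differentiable in $\theta$, with $\partial_\theta Z=qy+\theta(1-q^2)$.

If $y\leq g$, take $\theta=1/g$. Then $\theta y\leq1$, so $q=0$ and $Z=\theta^2/2$. Both identities follow from \eqref{eq:Jsigma} and $x=g+1/g$.

If $g<y<1/g$, put $v=x-y\in(g,1/g)$ and $\theta=x-1/v>g$. Since $yv>1$, we have $\theta-v=y-1/v>0$. The derivative in $q$ vanishes at $q=1-v/\theta\in(0,1)$, which is therefore the maximizer. Hence
\[
\partial_\theta Z=qx+v=x-\frac1\theta,\qquad Z=\log\frac v\theta+\theta x-\frac{x^2-y^2}2.
\]
By \eqref{eq:Jsigma}, $\cJ-Z=\frac1{2g^2}-\frac{y^2}2+\log g-\log(x-y)$, and this equals $\cI(x,y)$.
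\end{proof}

The next two lemmata concern the following ensembles.
\begin{enumerate}
\item[(H)] $A=UD_NU^*$, with $U$ a Haar unitary and $D_N$ deterministic and Hermitian. The empirical spectral measure of $D_N$ converges to a compactly supported measure $\mu$ of mean $0$ and variance $1$, and its extreme eigenvalues converge to $\mu_\pm$. We put $J=J_\mu$ and $\cO=\R$.
\item[(W$_\pm$)] $A=\pm\sqrt{c_N}\,(B-1)$, where $B=n^{-1}\Xi\Xi^*$, the $N\times n$ matrix $\Xi$ has independent standard complex Gaussian entries, and $c_N=n/N\to c\in(0,\infty)$. We put
\[
J(t)=\mp\sqrt c\,t-c\log(1\mp t/\sqrt c)\qquad\text{on }\cO=\{t:\pm t<\sqrt c\}.
\]
\end{enumerate}

For a Hermitian matrix $X$, let
\[
F_N(X)=\frac1N\log\E e^{N\Tr(AX)},\qquad d\PP_X=e^{N(\Tr(AX)-F_N(X))}\,d\PP,
\]
where $\PP_X$ is defined when $F_N(X)<\infty$. For a compact set $\cC\subset\cO$, denote by $\cT(k,\cC)$ the set of Hermitian matrices of rank at most $k$ with spectrum in $\cC$. Denote by $\cS(L,\delta)$ the set of Hermitian matrices $S$ with $\|S\|_2\leq L$, $|\Tr S|\leq L$ and $\|S\|\leq\delta$. The rank of $S$ is not restricted.

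\begin{lemma}\label{lemma:laplace}
In the ensembles {\rm(H)} and {\rm(W$_\pm$)}, for all $k$, $\cC$ and $L$,
\begin{equation}\label{eq:laplace}
\lim_{\delta\to0}\limsup_N\sup_{\substack{T\in\cT(k,\cC)\\S\in\cS(L,\delta)}}
\Big|F_N(T+S)-\Tr J(T)-\frac12\|S\|_2^2\Big|=0.
\end{equation}
\end{lemma}

\begin{proof}
The constants in this proof may depend on $k$, $\cC$, $L$ and the ensemble, but not on $\delta$ or $N$.

Consider (H) first. We may assume $\Tr D_N=0$, since centering changes $F_N(T+S)$ by $o(1)$. By Theorem \ref{thm:gh}, $F_N(T)\to\Tr J(T)$. The convergence is uniform on $\cT(k,\cC)$, because $F_N(T)$ is a uniformly Lipschitz function of the nonzero eigenvalues of $T$. It remains to estimate
\begin{equation}\label{eq:path}
F_N(T+S)-F_N(T)=\int_0^1\E_{T+\tau S}\Tr(AS)\,d\tau .
\end{equation}

Let $(E_a)$ be an orthonormal basis of the Hermitian matrices, and let $\partial_a$ be the derivative along $h\mapsto e^{ihE_a}Ae^{-ihE_a}$ at $h=0$. Then
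\[
\partial_a\Tr(AX)=\Tr\big(E_a\,i[A,X]\big),\qquad\sum_a\partial_a^2A=-2NA+2\Tr A=-2NA.
\]
By invariance, $\partial_a\big(e^{N\Tr(AX)}\,\partial_a\Tr(AS)\big)$ has mean zero. Summing over $a$, with $X=T+\tau S$, we obtain
\begin{equation}\label{eq:ibp}
\E_X\Tr(AS)=\frac12\,\E_X\Tr\big(i[A,S]\;i[A,X]\big)=\tau\,\E_XQ+O(\delta),
\end{equation}
where $Q=\Tr(A^2S^2)-\Tr(ASAS)$. For the error term we used $|\Tr([A,S][A,T])|\leq4\|A\|^2\|S\|\,\|T\|_1$.

The variable $Q$ is bounded by $2\|D_N\|^2L^2$. The second moments of the entries of $A$ give
\[
\E Q=\frac{\Tr D_N^2}{N^2-1}\big(N\|S\|_2^2-(\Tr S)^2\big)=\|S\|_2^2+o(1).
\]
As a function of $U$, the variable $Q$ has Lipschitz constant $O(\|S\|\,\|S\|_2)=O(\delta)$. On the other hand, $\Tr(AX)$ is centered and has Lipschitz constant $O(1)$. So $F_N(X)\geq0$ by Jensen's inequality, and $F_N(2X)\leq C$ by \eqref{eq:conc}. The Cauchy--Schwarz inequality and \eqref{eq:conc} now give
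\[
\PP_X\big(|Q-\E Q|>\eps\big)\leq e^{CN}\,\PP\big(|Q-\E Q|>\eps\big)^{1/2}\leq2\exp\Big(CN-\frac{N\eps^2}{C\delta^2}\Big).
\]
This tends to zero when $\delta$ is small compared with $\eps$. Thus $|\E_XQ-\|S\|_2^2|\leq\eps+o(1)$, and \eqref{eq:laplace} follows from \eqref{eq:path} and \eqref{eq:ibp}.

For (W$_\pm$), a Gaussian integration gives $F_N(X)=\Tr J_N(X)$, where $J_N$ is $J$ with $c_N$ in place of $c$. Write $J_N(t)=t^2/2+\varphi_N(t)$. On compact subsets of $\cO$, the functions $\varphi_N$ are eventually uniformly Lipschitz and $O(|t|^3)$. By Weyl's inequality, the ordered eigenvalues of $T+S$ are within $\delta$ of those of $T$. Treating the zero and the nonzero eigenvalues of $T$ separately, we get
\[
|\Tr\varphi_N(T+S)-\Tr\varphi_N(T)|\leq C\delta\|T+S\|_2^2+Ck\delta=O(\delta).
\]
Since $\|T+S\|_2^2=\|T\|_2^2+\|S\|_2^2+O(\delta)$ and $J_N\to J$ uniformly on $\cC$, the result follows.
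\end{proof}

\begin{lemma}\label{lemma:semicircle}
In the ensembles {\rm(H)} and {\rm(W$_\pm$)}, for every bounded Lipschitz function $f$ and every $\eps>0$,
\begin{equation}\label{eq:semicircle}
\lim_N\frac1N\log\PP\Big(\Big|\tr f(A^\Gamma)-\int f\,d\sigma\Big|>\eps\Big)=-\infty.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:mp}, $\E\tr f(A^\Gamma)\to\int f\,d\sigma$. Since $\Gamma$ is an isometry for $\|\cdot\|_2$, the function $A\mapsto\tr f(A^\Gamma)$ has Lipschitz constant $O(N^{-1/2})$. For (H) the result follows from \eqref{eq:conc}.

For (W$_\pm$), the same function of $\Xi$ has Lipschitz constant $O(\sqrt L/N)$ on the set $\{\|B\|\leq L\}$. Extend it from this set to a function with the same bound and the same Lipschitz constant. By Gaussian concentration, the extension concentrates with speed $N^2$. It remains to recall that, for large $L$, we have $\PP(\|B\|>L)\leq e^{-C_LN}$, where $C_L\to\infty$ as $L\to\infty$.
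\end{proof}

\section{Main results}

\subsection{Framework}
In this section $A=A_N$ is a sequence of Hermitian random matrices with the following two properties.
\begin{enumerate}
\item[($\mathfrak c1$)] Relation \eqref{eq:laplace} holds for a convex $C^1$ function $J$ on an open interval $\cO\ni0$. Moreover, $J(t)=t^2/2+o(t^2)$ at zero, and $J\to\infty$ at the finite endpoints of $\cO$. We set $J=\infty$ outside $\cO$.
\item[($\mathfrak c2$)] Relation \eqref{eq:semicircle} holds.
\end{enumerate}
By Lemmata \ref{lemma:laplace} and \ref{lemma:semicircle}, the ensembles (H) and (W$_\pm$) have these properties. We write
\[
H=A^\Gamma,\qquad\lambda=\lambda_{\max}(H),\qquad Y_\theta=\int_\Sp e^{N\theta\la e,He\ra}de,\qquad\beta_r=\max_{\psi\in\Sp_r}\la\psi,H\psi\ra_+ .
\]

By ($\mathfrak c1$), there is $t_0\in(0,1]$ such that $F_N(\pm t_0W_e)\leq1$ for all $e\in\Sp$ and all large $N$. Markov's inequality on a $\frac14$-net of $\Sp$ gives $\PP(\|H\|>L)\leq2\cdot9^{2N}e^{N(1-t_0L/2)}$. Fix a metric for weak convergence, and let $\cG_L$ be the event that $\|H\|\leq L$ and that the empirical spectral measure of $H$ is within $\eta_N$ of $\sigma$. By ($\mathfrak c2$), if $\eta_N\to0$ slowly enough, then
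\begin{equation}\label{eq:tight}
\lim_{L\to\infty}\limsup_N\frac1N\log\PP(\cG_L^c)=-\infty.
\end{equation}
Theorem \ref{thm:gh}, applied along subsequences on which $\lambda$ converges, shows that for fixed $\theta$ and $L$,
\begin{equation}\label{eq:quenched}
\frac1N\log Y_\theta=\cJ(\theta,\lambda)+o(1)\qquad\text{uniformly on }\cG_L.
\end{equation}

\begin{remark}\label{rem:Lambda}
For a sequence $s$ of length $r$ as in \eqref{eq:Lambda}, let $W_s=W_v$, where $v\in\C^r\otimes\C^r$ has Schmidt coefficients $s$. Put
\[
\phi_s(t)=\Tr J(tW_s),\qquad\Lambda_s(y)=\sup_{t\geq0}\{ty-\phi_s(t)\}.
\]
Then $\Lambda=\inf_s\Lambda_s$. This function is nondecreasing, and $\Lambda(0)=0$. Since $\|W_s\|_2=1$, we have $\phi_s(t)\leq t^2$ for small $t$, uniformly in $s$. Hence $\Lambda(y)>0$ for $y>0$, and $\Lambda(y)\to\infty$ as $y\to\infty$. For constant sequences $s$ of growing length, the convex functions $\phi_s$ converge to $t^2/2$. Hence $\Lambda(y)\leq y^2/2$.
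\end{remark}

\begin{lemma}\label{lemma:annealed}
Fix $k$, $\cC$, $y\geq0$ and $\eps>0$.
\begin{enumerate}
\item[$(i)$] Let $\theta>0$. For each sufficiently large $R$, all large $N$ and all $T\in\cT(k,\cC)$,
\[
\E\big[e^{N\Tr(AT)}Y_\theta\,;\ \beta_R\leq y\big]\leq\exp N\big(\Tr J(T)+Z(\theta,y)+\eps\big).
\]
\item[$(ii)$] Let $x>2$ and $L>0$. For each sufficiently large $R$, all large $N$ and all $T\in\cT(k,\cC)$,
\[
\E\big[e^{N\Tr(AT)}\,;\ \lambda\geq x,\ \beta_R\leq y,\ \cG_L\big]\leq\exp N\big(\Tr J(T)-\cI(x,y)+\eps\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $e\in\Sp$, let $e'$ be the sum of the first $R$ terms of its Schmidt decomposition. Put $q=q_R(e)=\|e'\|^2$ and $S=W_e-W_{e'}$. The nonzero eigenvalues of $S$ are those eigenvalues $s_i^2$, $\pm s_is_j$ of $W_e$ which involve an index larger than $R$. Therefore
\[
\|S\|\leq R^{-1/2},\qquad\|S\|_2^2=1-q^2,\qquad\Tr S=1-q.
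\]
If $\beta_R\leq y$, then $\la e,He\ra\leq qy+\Tr(AS)$. So the expectation in $(i)$ is at most
\[
\int_\Sp\exp N\big(\theta qy+F_N(T+\theta S)\big)\,de.
\]
For large $R$ and $N$, condition ($\mathfrak c1$) gives $F_N(T+\theta S)\leq\Tr J(T)+\theta^2(1-q^2)/2+\eps/2$. Lemma \ref{lemma:sphere}$(i)$ completes the proof of $(i)$.

If $y\geq1/g(x)$, then $\cI(x,y)=0$ and $(ii)$ follows from ($\mathfrak c1$). Otherwise take $\theta$ from Lemma \ref{lemma:calculus}. By \eqref{eq:quenched}, $Y_\theta\geq e^{N(\cJ(\theta,x)-o(1))}$ on $\cG_L\cap\{\lambda\geq x\}$, and $(ii)$ follows from $(i)$.
\end{proof}

Below, a matrix on $\C^r\otimes\C^r$ is extended by zero to $\C^b\otimes\C^d$.

\begin{lemma}\label{lemma:tilt}
Let $T$ be a fixed Hermitian matrix on $\C^r\otimes\C^r$ with spectrum in $\cO$. Let $K=J'(T)$ and $\theta>0$. There is $L$ such that, for all $R\geq1$, $\eps>0$ and $\delta_N\to0$, the event
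\[
\cB=\cG_L\cap\big\{|\Tr((A-K)T)|\leq\eps\big\}\cap\Big\{\max_{\psi\in\Sp_R}|\la\psi,(H-K^\Gamma)\psi\ra|\leq\eps\Big\}
\]
satisfies $\PP_{T+S}(\cB)\to1$, uniformly in $S\in\cS(\theta,\delta_N)$.
\end{lemma}

\begin{proof}
Put $X=T+S$, and choose $p>1$ such that $pT$ has spectrum in $\cO$. By H\"older's inequality,
\[
\PP_X(\cG_L^c)\leq\exp N\big(F_N(pX)/p-F_N(X)\big)\;\PP(\cG_L^c)^{1-1/p}.
\]
By ($\mathfrak c1$), the first factor is eventually at most $e^{CN}$, with $C$ depending only on $T$, $\theta$ and $p$. By \eqref{eq:tight}, we can choose $L$ so that $\PP_X(\cG_L^c)\to0$.

Let $V$ be Hermitian, with rank and norm at most a fixed number $k$. For small real $h$, condition ($\mathfrak c1$) gives
\[
F_N(X+hV)-F_N(X)=\Tr J(T+hV)-\Tr J(T)+o(1)\qquad(N\to\infty).
\]
The matrices $T$ and $V$ act on a space of dimension at most $r^2+k$, and there $\Tr J$ is differentiable at $T$ with gradient $K$. So $\Tr J(T+hV)-\Tr J(T)=h\Tr(KV)+o(h)$ as $h\to0$, uniformly in $V$ and $N$. Markov's inequality, with small $h$ of either sign, yields $\gamma>0$ such that
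\[
\PP_X\big(|\Tr((A-K)V)|>\eps/2\big)\leq e^{-\gamma N}
\]
for large $N$, uniformly in $V$ and $S$. Apply this to $V=T$, and to $V=W_\psi$ for $\psi$ in a fine net of $\Sp_R$. The net has $e^{o(N)}$ points by \eqref{eq:net}, and $H-K^\Gamma$ has bounded norm on $\cG_L$. The conclusion follows.
\end{proof}

\subsection{The large deviation principle}

\begin{theorem}\label{thm:ldp}
Suppose that $A$ satisfies $(\mathfrak c1)$ and $(\mathfrak c2)$. Then $\lambda_{\max}(A^\Gamma)$ satisfies a large deviation principle with speed $N$ and a good rate function $I$, which is infinite on $(-\infty,2)$ and is given by \eqref{eq:I} on $[2,\infty)$. On $[2,\infty)$ the function $I$ is continuous and nondecreasing, and it vanishes only at $2$. In particular,
\[
\lim_N\frac1N\log\PP\big(\lambda_{\max}(A^\Gamma)\geq x\big)=-I(x)\qquad\text{for all }x>2.
\]
\end{theorem}

We prove the upper bound by looking at two Schmidt ranks, far apart, at which $\beta_r$ is almost the same. For the lower bound we first prescribe a finite corner of $A$, and then tilt by a spherical integral.

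\begin{proof}
We have $I(x)=\inf_{y\geq0}\{\Lambda(y)+\cI(x,y)\}$, so $I$ inherits continuity and monotonicity from $\cI$. Also $I(2)=0$ and $I(x)\geq\min\{\Lambda(x/2),\cI(x,x/2)\}$. The last quantity is positive for $x>2$ and tends to infinity with $x$. By ($\mathfrak c2$), the event $\{\lambda\leq2-\eps\}$ is superexponentially unlikely. Thus it suffices to prove, for each $x>2$, the upper bound for $\{\lambda\geq x\}$ and the lower bound for neighborhoods of $x$. The lower bound at $2$ then follows, since $\lambda\to2$ in probability.

\medskip
\noindent\emph{Step 1: the upper bound.} We show more generally that, for $r\geq1$ and $a\geq0$,
\begin{equation}\label{eq:upper}
\limsup_N\frac1N\log\PP(\lambda\geq x,\ \beta_r\geq2a)\leq-\inf_{y\geq a}\{\Lambda(y)+\cI(x,y)\}.
\end{equation}
The case $a=0$ is the required bound.

Fix $L$ and $\eta>0$, with $\eta\leq a/2$ if $a>0$, and let $\mathcal Y=\eta\mathbb Z\cap[0,L]$. For $m\geq1$, $\psi\in\Sp_m$ and $y\in\mathcal Y$, choose $t\geq0$ such that the matrix $T_{\psi,y}=tW_\psi$ satisfies
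\begin{equation}\label{eq:choice}
ty-\Tr J(T_{\psi,y})>\Lambda(y)-\eta,
\end{equation}
taking $t=0$ if $y=0$. For given $t$, this is an open condition on the $m$ Schmidt coefficients of $\psi$. By compactness, we may arrange that all these matrices belong to $\cT(m^2,\cC_m)$, where $\cC_m\subset\cO$ is compact and independent of $N$.

Put $r_1=r$. Given $r_j$, choose $r_{j+1}\geq r_j$ so that Lemma \ref{lemma:annealed}$(ii)$ holds with $R=r_{j+1}$, $\eps=\eta$, the class $\cT(r_j^2,\cC_{r_j})$, and each of the numbers $y+3\eta$, $y\in\mathcal Y$, in place of $y$. Let $\mathcal N_j$ be an $\eta/(2L)$-net of $\Sp_{r_j}$ as in \eqref{eq:net}.

Suppose that $\cG_L$ occurs and that $\beta_r\geq2a$. Since $0\leq\beta_{r_1}\leq\beta_{r_2}\leq\dots\leq L$, there is $j\leq L/\eta+1$ with $\beta_{r_{j+1}}\leq\beta_{r_j}+\eta$. Let $y$ be the largest element of $\mathcal Y$ not exceeding $(\beta_{r_j}-\eta)_+$. Then $y\geq\beta_{r_j}-2\eta$, so $y\geq a$ and $\beta_{r_{j+1}}\leq y+3\eta$. Moreover, if $y>0$, some $\psi\in\mathcal N_j$ satisfies $\la\psi,H\psi\ra\geq y$. In all cases, therefore, $\Tr(AT_{\psi,y})\geq ty$ for some $\psi\in\mathcal N_j$.

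There are $e^{o(N)}$ possible triples $(j,y,\psi)$. For each of them, Markov's inequality, Lemma \ref{lemma:annealed}$(ii)$ and \eqref{eq:choice} give
\begin{multline*}
\PP\big(\lambda\geq x,\ \beta_{r_{j+1}}\leq y+3\eta,\ \Tr(AT_{\psi,y})\geq ty,\ \cG_L\big)\\
\leq\exp N\big(-\Lambda(y)-\cI(x,y+3\eta)+2\eta\big).
\end{multline*}
Sum over the triples, and let $N\to\infty$, then $\eta\to0$, then $L\to\infty$. By the uniform continuity of $\cI(x,\cdot)$ and by \eqref{eq:tight}, we obtain \eqref{eq:upper}.

\medskip
\noindent\emph{Step 2: the choice of a corner.} Let $\zeta>0$, and choose $s$, of length $r$, and $y\in[0,1/g(x)]$ with
\begin{equation}\label{eq:nearopt}
\Lambda_s(y)+\cI(x,y)<I(x)+\zeta.
\end{equation}
If $y>0$, decrease it slightly, preserving \eqref{eq:nearopt}. Then $y<1/g(x)$, and $\phi_s'(t_1)\geq y$ for some $t_1\geq0$. For $y=0$ we can take $t_1=0$. If $y>0$ and there were no such $t_1$, then $\phi_s$ would be finite on $[0,\infty)$ by ($\mathfrak c1$), with $\phi_s(t)\leq ty$. So $\Lambda_s$ would be infinite to the right of $y$, which is not the case.

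Consider the largest eigenvalue of $J'(tW_s)^\Gamma$ on $\C^b\otimes\C^d$. It is independent of $N$ for large $N$, continuous in $t$, zero at $t=0$, and at least $\Tr(J'(tW_s)W_s)=\phi_s'(t)$. So it equals $y$ for some $t\in[0,t_1]$. For this $t$, put $T=tW_s$ and $K=J'(T)$. Then
\begin{equation}\label{eq:cost}
\lambda_{\max}(K^\Gamma)=y,\qquad\Tr(KT)-\Tr J(T)\leq ty-\phi_s(t)\leq\Lambda_s(y).
\end{equation}
Choose $\psi\in\Sp_r$ with $\la\psi,K^\Gamma\psi\ra=y$. (If $y=0$, a product vector outside $\C^r\otimes\C^r$ will do.)

\medskip
\noindent\emph{Step 3: the lower bound.} Let $\theta$ be given by Lemma \ref{lemma:calculus}, and let $q$ be the maximizer in \eqref{eq:Z}. Take $\eta>0$ so small that $x-\eta>2$ and $g(x-\eta)<\theta$. By Lemma \ref{lemma:calculus}, there is $h\in(0,\theta)$ with
\begin{equation}\label{eq:diff}
Z(\theta\pm h,y)\leq Z(\theta,y)\pm h(x-1/\theta)+h\eta/2.
\end{equation}
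Next take $\eps>0$ with $(3\theta+1)\eps<h\eta/2$. Finally take $R\geq r$ such that Lemma \ref{lemma:annealed}$(i)$ applies to $T$, with $\theta\pm h$ and $y+\eps$ in place of $\theta$ and $y$. Let $\cB$ be the event of Lemma \ref{lemma:tilt}, and define the measures
\[
\nu_\tau(\mathcal A)=\E\big[e^{N(\Tr(AT)-\Tr J(T))}\,Y_\tau\,;\ \mathcal A\cap\cB\big].
\]
On $\cB$ we have $\beta_R\leq y+\eps$. Since $Z(\tau,\cdot)$ is $\tau$-Lipschitz, Lemma \ref{lemma:annealed}$(i)$ gives
\begin{equation}\label{eq:nuupper}
\nu_{\theta\pm h}(\cB)\leq\exp N\big(Z(\theta\pm h,y)+(2\theta+1)\eps\big).
\end{equation}

To bound $\nu_\theta(\cB)$ from below, let $\mathcal E_N$ be the set given by Lemma \ref{lemma:sphere}$(ii)$. For $e\in\mathcal E_N$ put $u=u(e)$ and $S=\theta(W_e-uW_\psi)$. Then
\[
\|S\|\to0,\qquad\|S\|_2^2=\theta^2(1-u^2),\qquad\Tr S=\theta(1-u),
\]
and on $\cB$ we have $\theta\la e,He\ra\geq\Tr(AS)+\theta u(y-\eps)$. Hence
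\[
\E\big[e^{N\Tr(AT)+N\theta\la e,He\ra}\,;\ \cB\big]\geq e^{N(F_N(T+S)+\theta u(y-\eps))}\,\PP_{T+S}(\cB).
\]
Integrating over $\mathcal E_N$, and using ($\mathfrak c1$) and Lemma \ref{lemma:tilt}, we get
\begin{equation}\label{eq:nulower}
\nu_\theta(\cB)\geq\exp N\big(Z(\theta,y)-\theta\eps-o(1)\big).
\end{equation}

We now show that $\nu_\theta$ is concentrated on $\{|\lambda-x|<\eta\}$. The monotonicity of $\partial_\theta\cJ$ gives
\begin{align*}
\cJ(\theta,\lambda)&\leq\cJ(\theta-h,\lambda)+h(x-\eta-1/\theta)&&\text{if }\lambda\leq x-\eta,\\
\cJ(\theta,\lambda)&\leq\cJ(\theta+h,\lambda)-h(x+\eta-1/\theta)&&\text{if }\lambda\geq x+\eta.
\end{align*}
Combining these bounds with \eqref{eq:quenched}, \eqref{eq:nuupper} and \eqref{eq:diff}, we find
\[
\nu_\theta(|\lambda-x|\geq\eta)\leq\exp N\big(Z(\theta,y)-h\eta/2+(2\theta+1)\eps+o(1)\big).
\]
By the choice of $\eps$, this is negligible compared with \eqref{eq:nulower}. So the bound \eqref{eq:nulower} also holds for $\nu_\theta(|\lambda-x|<\eta)$. On this event, by \eqref{eq:cost} and \eqref{eq:quenched}, the density of $\nu_\theta$ with respect to $\PP$ is at most $\exp N(\Lambda_s(y)+\eps+\cJ(\theta,x+\eta)+o(1))$. Therefore
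\[
\liminf_N\frac1N\log\PP(|\lambda-x|<\eta)\geq Z(\theta,y)-\cJ(\theta,x+\eta)-\Lambda_s(y)-(\theta+1)\eps.
\]
As $\eps\to0$ and then $\eta\to0$, the right side tends to $-\cI(x,y)-\Lambda_s(y)$, by Lemma \ref{lemma:calculus}. This exceeds $-I(x)-\zeta$ by \eqref{eq:nearopt}, and $\zeta$ is arbitrary.
\end{proof}

\subsection{The localization transition}

\begin{theorem}\label{thm:transition}
Suppose that $A$ satisfies $(\mathfrak c1)$ and $(\mathfrak c2)$. There is $x_c\in(2,\infty]$ with the following properties.
\begin{enumerate}
\item[$(i)$] If $2<x<x_c$, then $I(x)=\IG(x)$. Conditionally on $\{\lambda\geq x\}$, we have $\beta_r\to0$ in probability for every $r$.
\item[$(ii)$] If $x>x_c$, then $I(x)<\IG(x)$, and $\PP(\beta_r>g(x)\mid\lambda\geq x)\to1$ for some $r$.
\item[$(iii)$] We have $x_c=\infty$ if and only if
\begin{equation}\label{eq:criterion}
J(t)\leq\frac{t^2}2\quad\text{and}\quad J(t)+J(-t)\leq t^2\qquad\text{for all }t\geq0.
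\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
For $x\geq2$ put
\[
\Delta(x)=\sup_{g(x)\leq y\leq x}\Big\{\int_0^y\Big(u-\frac1{x-u}\Big)_+du-\Lambda(y)\Big\}.
\]
The infimum of $\Lambda(y)+\cI(x,y)$ is $\IG(x)$ over $y\leq g(x)$, and $\IG(x)-\Delta(x)$ over $y\geq g(x)$. Hence $I=\IG-\Delta_+$.

If $x$ is replaced by $x'>x$, the range of $y$ grows. For each $y$ in the old range, the integral increases by at least $\int_{g(x')}^{g(x)}(u-\frac1{x'-u})\,du>0$. So $\Delta$ is strictly increasing. Also $\Delta(2)=-\Lambda(1)<0$.

Suppose that $\Delta(x)<0$. Since $\Lambda$ is positive and nondecreasing on $(0,\infty)$,
\begin{equation}\label{eq:gap}
\inf_{y\geq a}\{\Lambda(y)+\cI(x,y)\}>\IG(x)\qquad\text{for every }a>0.
\end{equation}
For fixed $a$, both sides are continuous in $x$. Taking $a=g(x)/2$, we see that $\Delta<0$ near $x$. Thus $\{\Delta<0\}=[2,x_c)$ for some $x_c>2$, and $\Delta>0$ on $(x_c,\infty)$.

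Part $(i)$ now follows from \eqref{eq:upper}, \eqref{eq:gap} and Theorem \ref{thm:ldp}. For part $(ii)$, use Lemma \ref{lemma:annealed}$(ii)$ with $T=0$, $y=g(x)$ and $\eps<\Delta(x)$, together with \eqref{eq:tight}. They show that, for large $r$, the event $\{\lambda\geq x,\ \beta_r\leq g(x)\}$ is exponentially less likely than $\{\lambda\geq x\}$.

For part $(iii)$, note that the integral in the definition of $\Delta$ is at most $(y^2-g(x)^2)/2$. Therefore
\begin{equation}\label{eq:suff}
\Lambda(y)\geq y^2/2\ \text{ for all }y\in[0,x]\quad\Longrightarrow\quad x<x_c.
\end{equation}
On the other hand, for fixed $y$ this integral tends to $y^2/2$ as $x\to\infty$. So $x_c=\infty$ if and only if $\Lambda_s(y)\geq y^2/2$ for all $s$ and $y$. By Legendre duality, this means that $\phi_s(t)\leq t^2/2$ for all $s$ and all $t\geq0$.

This condition follows from \eqref{eq:criterion}, in view of the eigenvalues of $W_s$. Conversely, for the constant sequence of length $r$, the condition reads
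\[
rJ(t)+\binom r2\big(J(t)+J(-t)\big)\leq\frac{r^2t^2}2\qquad(t\geq0).
\]
The case $r=1$ and the limit $r\to\infty$ give \eqref{eq:criterion}.
\end{proof}

\begin{remark}
Since $J(t)=t^2/2+\kappa_3t^3/3+\kappa_4t^4/4+\cdots$ in (H) and (W$_\pm$), the point $x_c$ is finite whenever $\kappa_3>0$ or $\kappa_4>0$. This includes both edges in the Wishart case, where $\kappa_4=1/c$. If $\mu=\frac12(\delta_{-1}+\delta_1)$, then $J$ is even and $J'(t)=(\sqrt{1+4t^2}-1)/(2t)\leq t$ for $t>0$. In this case $I=\IG$ on all of $[2,\infty)$.
\end{remark}

\subsection{Random states}

\begin{corollary}\label{cor:ppt}
\begin{enumerate}
\item[$(i)$] Let $\rho=UD_NU^*/\Tr D_N$ with $D_N\geq0$. Suppose that the empirical spectral measure of $D_N$ converges to a compactly supported measure with mean $\alpha$ and standard deviation $\gamma>0$, and that the extreme eigenvalues converge to the extreme points of its support. If $\alpha>2\gamma$, then
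\[
\lim_N\frac1N\log\PP(\rho\text{ is not PPT})=-I(\alpha/\gamma),
\]
where $I$ is the rate function associated with $A=(\alpha-UD_NU^*)/\gamma$.
\item[$(ii)$] Let $\rho=B/\Tr B$, where $B$ is the Wishart matrix of {\rm(W$_\pm$)} and $c>4$. Then
\[
\lim_N\frac1N\log\PP(\rho\text{ is not PPT})=-\frac{\sqrt{c(c-4)}}2+2\log\frac{\sqrt c+\sqrt{c-4}}2.
\]
Moreover, fix $r$ and condition on $\rho$ not being PPT. Then, with probability tending to one, $\la\psi,\rho^\Gamma\psi\ra>0$ for all $\psi\in\Sp_r$.
\end{enumerate}
\end{corollary}

For $r=2$, the last assertion says that these rare non-PPT states cannot be distilled from a single copy.

\begin{proof}
In $(i)$, the matrix $A$ is of type (H), and $\rho$ fails to be PPT exactly when $\lambda>\alpha/\gamma$. So Theorem \ref{thm:ldp} applies.

For $(ii)$ we use (W$_-$), for which $\rho$ fails to be PPT exactly when $\lambda>\sqrt{c_N}$. We claim that
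\begin{equation}\label{eq:det}
\log\det(1+\tau W_s)\geq\tau-\tau^2/2\qquad\text{for all $s$ and all }\tau\in[0,1].
\end{equation}
Put $p_i=\tau s_i^2$, so that $\sum p_i=\tau$ and $p_ip_j\leq1/4$ for $i\neq j$. The left side of \eqref{eq:det} is $\sum_i\log(1+p_i)+\sum_{i<j}\log(1-p_ip_j)$. For $0\leq p\leq1$ and $0\leq u\leq1/4$ we have
\[
\log(1+p)\geq p-\frac{p^2}2+\frac{p^3(1-p)}3,\qquad\log(1-u)\geq-u-\frac{2u^2}3.
\]
The terms of degree one and two in the $p_i$ add up to $\tau-\tau^2/2$. The other terms have a nonnegative sum, because
\[
2\sum_{i<j}p_i^2p_j^2\leq\sum_{i<j}(p_i^3p_j+p_ip_j^3)\leq\sum_ip_i^3(1-p_i).
\]
This proves \eqref{eq:det}.

With $\tau=t/\sqrt c$, we get $\phi_s(t)=c(\tau-\log\det(1+\tau W_s))\leq t^2/2$ for $0\leq t\leq\sqrt c$. Taking $t=y$ shows that $\Lambda(y)\geq y^2/2$ for $y\leq\sqrt c$. By \eqref{eq:suff}, $\sqrt c<x_c$. So the limit is $-\IG(\sqrt c)$, which is the stated number.

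Finally, use \eqref{eq:gap} at $\sqrt c$, and \eqref{eq:upper} with $a=1$ and $x$ slightly smaller than $\sqrt c$. They show that $\PP(\beta_r\geq2\mid\lambda>\sqrt{c_N})\to0$. If $\beta_r<2<\sqrt{c_N}$, then $\la\psi,B^\Gamma\psi\ra\geq1-\beta_r/\sqrt{c_N}>0$ for all $\psi\in\Sp_r$.
\end{proof}

\begin{remark}
For other states, the failure of the PPT property lies in the localized phase. Let $\rho$ be proportional to $1+aP$, where $P$ is a Haar random projection with $\tr P\to p\in(0,1/2)$. Choose $a>0$ so that $\alpha/\gamma$ equals a given $x>2$. The limit spectrum of $A$ has left edge $-\omega$, where $\omega=\sqrt{(1-p)/p}$. From $J'(t)=v-1/t$ we get $\frac d{dt}J(-t)\geq(\omega-1/t)_+$ for $t>0$. The choice $s=(1,1)/\sqrt2$ then gives, for $\omega>2x$,
\[
I(x)\leq\Lambda(x)\leq\sup_{t\geq0}\{2xt-J(-t)\}\leq-\log(1-2x/\omega).
\]
This tends to zero with $p$, whereas $\IG(x)$ does not depend on $p$.
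\end{remark}

\begin{remark}
The results above concern the PPT property and do not determine the probability of entanglement. Formula \eqref{eq:Lambda} involves the spectra of the matrices $W_s$, as does Hildebrand's description \cite{hildebrand} of the states whose whole unitary orbit is PPT. An analogue for separability would involve the spectra of all entanglement witnesses. Whether the two families impose the same constraints on unitary orbits is the absolute separability problem, which is still open (see \cite{ajr,rdj}).
\end{remark}

\end{document}
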